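\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bk}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A counting proof of the limit cone criterion]
{A Counting Proof of the Limit Cone Criterion for Slow Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete subgroup of a real semisimple Lie group $G$.
Wolf proved that the growth indicator function $\psi_\Gamma$ is at most $\rho$
if the limit cone of $\Gamma$ avoids certain faces of the Weyl chamber of
dimension one or two. The original proof goes through the joint spectrum of
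$\Gamma\bk G/K$. We give a short counting proof, based on one application of the
Cauchy--Schwarz inequality and on Harish-Chandra's bound for the basic spherical
function. It shows slightly more: if the maximum of $\psi_\Gamma/\rho$ exceeds
$1$, then it is attained on one of finitely many explicit rays.
\end{abstract}

\subjclass[2020]{22E40, 22E46}

\maketitle

\section{Introduction}

Let $G$ be a connected non-compact real semisimple Lie group whose center is
finite, and let $\Gamma$ be any discrete subgroup. The subject of this article is
a theorem of Wolf \cite{Wol25} which bounds the growth of $\Gamma$ using only the
directions in which $\Gamma$ goes to infinity. Our aim is to prove it without
spectral theory.

Write $G=K\exp(\fa_+)K$, where $\fa_+\subseteq\fa$ is a closed Weyl chamber, and
let $\mu_+\colon G\to\fa_+$ be the Cartan projection. Quint's \emph{growth
indicator function} \cite{Qui02} is given by $\psi_\Gamma(0)=0$ and
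\begin{equation}\label{eq:defpsi}
 \psi_\Gamma(v)=\|v\|\inf_{\mathcal C\ni v}\,
 \inf\Big\{s\in\R\colon
 \sum_{\gamma\in\Gamma,\ \mu_+(\gamma)\in\mathcal C}
 e^{-s\|\mu_+(\gamma)\|}<\infty\Big\}
\end{equation}
for $v\neq0$, with $\mathcal C$ ranging over open cones in $\fa$. A non-zero
vector belongs to Benoist's \emph{limit cone} $\mathcal L_\Gamma$ \cite{Ben97} if
each open cone around it meets $\mu_+(\Gamma)$ in an infinite set. At every other
non-zero vector, \eqref{eq:defpsi} gives $\psi_\Gamma=-\infty$.

We write $\Pi$ for the set of simple restricted roots, $\iota$ for the opposition
involution, and $2\rho$ for the sum of the positive roots with multiplicities. For
$\alpha\in\Pi$ let $v_\alpha$ be the unit vector of $\fa_+$ on which all other
simple roots vanish, and put
\[
 C_\alpha\coloneqq\R_{\geq0}v_\alpha+\R_{\geq0}v_{\iota\alpha},
 \qquad
 u_\alpha\coloneqq v_\alpha+v_{\iota\alpha}\in C_\alpha .
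\]

\begin{theorem}[{\cite[Theorem~1.1]{Wol25}}]\label{thm:wolf}
Suppose that $\mathcal L_\Gamma$ contains no non-zero vector of any $C_\alpha$,
$\alpha\in\Pi$. Then $\psi_\Gamma\leq\rho$ on $\fa_+$.
\end{theorem}

We prove it in the following sharper form.

\begin{theorem}\label{thm:main}
If $\psi_\Gamma\not\leq\rho$, then the maximum of $\psi_\Gamma/\rho$ on
$\fa_+\setminus\{0\}$ is attained at $u_\alpha$ for some $\alpha\in\Pi$.
Consequently,
\[
 \psi_\Gamma\leq\rho
 \iff
 \psi_\Gamma(u_\alpha)\leq\rho(u_\alpha)\quad\text{for all }\alpha\in\Pi.
\]
\end{theorem}

Wolf also obtains $\psi_\Gamma\leq\rho$ under the weaker hypothesis that this
inequality holds on each cone $C_\alpha$, and reduces $C_\alpha$ to the vector
$u_\alpha$ when $\Gamma$ is Zariski dense \cite[Sections~4 and~5]{Wol25}.
Theorem~\ref{thm:main} contains both statements and needs no Zariski density.

The standard application is to an $I$-Anosov subgroup, where $I\subseteq\Pi$ meets
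at least two $\iota$-orbits \cite[Corollary~1.2]{Wol25}. Its limit cone meets the
walls $\ker\beta$, $\beta\in I$, only at $0$, and each $C_\alpha$ lies in one of
these walls. Hence $\psi_\Gamma\leq\rho$.

The inequality $\psi_\Gamma\leq\rho$ is of interest because it is equivalent to
the temperedness of $L^2(\Gamma\bk G)$. This is due to Edwards and Oh \cite{EO23}
for Zariski dense Borel Anosov subgroups and to Lutsko, Weich, and Wolf
\cite[Corollary~1.2]{LWW} in general. Benoist and Liang \cite{BL25} extended the
criterion to closed subgroups. Kim, Minsky, and Oh \cite{KMO24} conjectured the
inequality for Borel Anosov subgroups in higher rank. Outside type $A_2$, it was
established in \cite[Theorem~1.4]{LWW} whenever the limit cone avoids all walls,
and Theorem~\ref{thm:wolf} generalizes that result. None of these results is used
in our proofs.

\subsection{Further results}
Put $\psi'_\Gamma\coloneqq\psi_\Gamma-\rho$. The proof of Theorem~\ref{thm:main}
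compares $\psi'_\Gamma$ with a multiple of $\rho$. It applies to other linear
forms as well. Let $\fa_+^\ast$ be the cone of dominant linear forms.

\begin{theorem}\label{thm:contact}
Let $\mu\in\fa_+^\ast$ satisfy $\iota\mu=\mu$ and $\psi'_\Gamma\leq\mu$, and let
$v\in\fa_+$ satisfy $\psi'_\Gamma(v)=\mu(v)$. Then $\psi'_\Gamma=\mu$ on the
convex cone generated by those $u_\alpha$ for which $\alpha(v)>0$ and
$\langle\mu,\alpha\rangle>0$.
\end{theorem}

From this we recover Wolf's finer results on the shape of $\psi_\Gamma$, see
Corollaries~\ref{cor:mugamma} and~\ref{cor:zariski}. We do not treat the results
of \cite{Wol25} on the joint spectrum itself.

\subsection{Related results}

\subsubsection{The spectral proof}
The only earlier proof of Theorem~\ref{thm:wolf} that we know is the one in
\cite{Wol25}. It rests on \cite[Theorem~1.1]{LWW}, which expresses polyhedral
bounds on the joint spectrum through $\psi_\Gamma$. That theorem uses the direct
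integral decomposition of $L^2(\Gamma\bk G)$, the spherical dual, an estimate of
matrix coefficients in terms of $\psi_\Gamma$, and Cowling's uniform decay theorem
\cite{Cow23}. Wolf then identifies two definitions of a critical functional
$\mu_\Gamma$, one spectral and one geometric, and tests it against perturbations
of itself. We keep from \cite{LWW,Wol25} the idea of examining the case of
equality in a sharp linear bound for $\psi'_\Gamma$. The other steps are not
needed for Theorems~\ref{thm:wolf} and~\ref{thm:main}. Besides basic structure
theory, we quote only the three classical facts \eqref{eq:triangle},
\eqref{eq:product}, and \eqref{eq:HC}, none of which involves $\Gamma$.

\subsubsection{Intersections of balls}
Bounding the convolution of two balls and summing the result over a discrete group
is a technique of Sarnak and Xue \cite{SX91}. Golubev and Kamber
\cite[Lemma~4.18]{GK} developed it in higher rank, and sharper intersection
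estimates appear in \cite{BMMP}. Lemma~\ref{la:upper} below follows this pattern.
Our contribution is to combine it with a splitting of the Cartan projection, which
leads to Proposition~\ref{prop:key}.

\subsubsection{An example}
The vectors $u_\alpha$ in Theorem~\ref{thm:main} cannot be replaced by the
$v_\alpha$. Let $\Gamma$ be a cocompact lattice of $\mathrm{Sp}(2,1)$, viewed in
$G=\mathrm{SL}_3(\mathbb H)$. Its limit cone is the ray through $u=(1,0,-1)$, so
$\psi_\Gamma(v_\alpha)=-\infty$ for both simple roots. The positive roots of
$\mathrm{Sp}(2,1)$ take the values $1,2$ on $u$ and have multiplicities $4,3$.
Those of $G$ take the values $1,1,2$ and have multiplicity $4$. Thus
$\psi_\Gamma(u)=10>8=\rho(u)$.

\subsection{Idea of the proofs and outline of the article}
Let $u,w\in\fa_+$. An element of $\Gamma$ with Cartan projection $t(u+w)$ gives a
loop in $\Gamma\bk G/K$ made of two segments, of vector lengths $tu$ and $tw$. If
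there are many such loops, then many of their break points nearly coincide. Two
first segments with the same endpoint form a new loop, of vector length at most
$t(u+\iota u)$, and likewise for the second segments. The Cauchy--Schwarz
inequality turns this picture into the estimate
\[
 2\psi'_\Gamma(u+w)\leq
 \max_{x\preceq u+\iota u}\psi'_\Gamma(x)+\max_{x\preceq w+\iota w}\psi'_\Gamma(x),
\]
where $\preceq$ is the dominance order. We apply it with $u=v_\alpha$ and with
$u+w$ a maximizer of $\psi_\Gamma/\rho$. Equality must then hold, and this forces
$u_\alpha$ to be a maximizer too.

Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:key} proves
the estimate. Theorems~\ref{thm:wolf} and~\ref{thm:main} are deduced at the start
of Section~\ref{sec:proofs}. The rest of the article concerns the further results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
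We identify $\fa$ with $\fa^\ast$ by the Killing form. The chamber $\fa_+$ is
generated by the $v_\alpha$, and $\langle v_\alpha,v_\beta\rangle\geq0$. The
involution $\iota$ is a linear isometry that permutes $\Pi$ and fixes $\rho$. It
satisfies $\iota v_\alpha=v_{\iota\alpha}$ and $\mu_+(g^{-1})=\iota\mu_+(g)$.

Write $x\preceq y$ if $\langle v_\alpha,x\rangle\leq\langle v_\alpha,y\rangle$ for
all $\alpha\in\Pi$, that is, if $y-x$ is a non-negative combination of simple
roots. Since $\langle\rho,\alpha\rangle>0$ for $\alpha\in\Pi$,
\begin{equation}\label{eq:strict}
 x\preceq y,\ x\neq y\quad\Longrightarrow\quad\rho(x)<\rho(y).
\end{equation}
The Cartan projection satisfies the triangle inequality
\begin{equation}\label{eq:triangle}
 \mu_+(gh)\preceq\mu_+(g)+\mu_+(h),\qquad g,h\in G,
\end{equation}
see e.g.\ \cite{KLM09}. It holds because a positive multiple of
$\langle v_\alpha,\mu_+(g)\rangle$ is the logarithm of the operator norm of $g$ in
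a suitable finite-dimensional representation.

For $v\in\fa_+$ we define a polytope and a ball by
\[
 P(v)\coloneqq\{x\in\fa_+\colon x\preceq v\},\qquad
 B(v)\coloneqq\{g\in G\colon\mu_+(g)\preceq v\}.
\]
Both are compact, as $\rho>0$ on $\fa_+\setminus\{0\}$, and we have
\begin{equation}\label{eq:balls}
 B(u)B(w)\subseteq B(u+w),\qquad B(v)^{-1}=B(\iota v).
\end{equation}

The exponential growth rate of a non-negative function of $t$ is denoted by
\[
 \gr f(t)\coloneqq\limsup_{t\to\infty}\tfrac1t\log f(t).
\]
In Cartan coordinates, the Haar measure $\vol$ has density
$\prod_{\alpha>0}(\sinh\alpha)^{m_\alpha}\leq e^{2\rho}$, where the $m_\alpha$ are
the multiplicities \cite[Theorem~I.5.8]{Hel84}. Integrating over $tP(v)$ gives
\begin{equation}\label{eq:vol}
 \gr\vol B(tv)\leq2\rho(v).
\end{equation}

\subsection{The growth indicator function}
For $U\subseteq\fa$ let
$\Gamma_U\coloneqq\{\gamma\in\Gamma\colon\mu_+(\gamma)\in U\}$. Since $\Gamma$ is
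discrete and volumes grow at most exponentially, the number of $\gamma$ with
$\|\mu_+(\gamma)\|\leq R$ is $O(e^{cR})$ for some $c$. The next lemma is the usual
translation between an abscissa of convergence and a counting function, cf.\
\cite{Qui02}.

\begin{lemma}\label{la:count}
For every $v\in\fa$ we have $\psi_\Gamma(v)=\inf_U\gr|\Gamma_{tU}|$, where $U$
ranges over the bounded open neighborhoods of $v$. In particular,
$\psi_\Gamma\colon\fa\to\R\cup\{-\infty\}$ is upper semicontinuous.
\end{lemma}

\begin{proof}
For $v=0$ both sides vanish, by the bound just stated. By homogeneity we may
assume that $\|v\|=1$, and it suffices to consider balls $U$ about $v$, say of
radius $\varepsilon$. If the series in \eqref{eq:defpsi} converges for
$\mathcal C$ and $s$, and if $U\subseteq\mathcal C$, then
$|\Gamma_{tU}|=O(e^{(s+\varepsilon|s|)t})$. This proves ``$\geq$''.

Conversely, let $s>\gr|\Gamma_{tU}|$ and
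$\mathcal C=\{x\neq0\colon\|x/\|x\|-v\|<\varepsilon/2\}$. For integers
$n\geq2/\varepsilon$, each $x\in\mathcal C$ with $n\leq\|x\|<n+1$ lies in $nU$. As
$\sum_ne^{-sn}|\Gamma_{nU}|<\infty$, the series in \eqref{eq:defpsi} converges, so
$\psi_\Gamma(v)\leq s$.
\end{proof}

\subsection{The basic spherical function}
Let $\phi_0$ be the elementary spherical function with parameter $0$, also known
as Harish-Chandra's function $\Xi$. It is positive, continuous, bi-$K$-invariant,
and invariant under $g\mapsto g^{-1}$. It satisfies the product formula
\begin{equation}\label{eq:product}
 \int_K\phi_0(gkh)\,dk=\phi_0(g)\phi_0(h),
\end{equation}
see \cite[Chapter~IV]{Hel84}, and there are constants $C,d$ such that
\begin{equation}\label{eq:HC}
 \phi_0(g)\leq C(1+\|\mu_+(g)\|)^d\,e^{-\rho(\mu_+(g))}
 \quad\text{for all }g\in G,
\end{equation}
see \cite{HC58} or \cite[Proposition~7.15]{Kna86}. The following is a special case
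of the well-known bound for matrix coefficients of $L^2(G)$ \cite{Her70,CHH88}. We
include the short proof.

\begin{lemma}\label{la:intersect}
If $S\subseteq G$ is compact and $KS=S$, then
$\vol(S\cap gS)\leq\phi_0(g)\vol S$ for all $g\in G$.
\end{lemma}

\begin{proof}
Replacing $h$ by $kh$ and averaging over $K$, we get
$\int_S\phi_0(gh)/\phi_0(h)\,dh=\phi_0(g)\vol S$ from \eqref{eq:product}. Since
$2\leq a+a^{-1}$ for $a>0$,
\[
 2\vol(S\cap gS)\leq
 \int_S\frac{\phi_0(g^{-1}h)}{\phi_0(h)}\,dh
 +\int_{gS}\frac{\phi_0(h)}{\phi_0(g^{-1}h)}\,dh
 =2\phi_0(g)\vol S.\qedhere
\]
\end{proof}

\section{An inequality for $\psi'_\Gamma$}\label{sec:key}

For $v\in\fa_+$ put
\[
 M(v)\coloneqq\max_{x\in P(v)}\psi'_\Gamma(x).
\]
The maximum exists by upper semicontinuity, and $M(v)\geq0$ because $0\in P(v)$.

\begin{proposition}\label{prop:key}
For all $u,w\in\fa_+$,
\[
 2\psi'_\Gamma(u+w)\leq M(u+\iota u)+M(w+\iota w).
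\]
\end{proposition}

For the proof we use the functions $F_v(\Gamma g)\coloneqq|\Gamma g\cap B(v)|$ on
$\Gamma\bk G$, where $v\in\fa_+$. They are bounded and compactly supported.
Unfolding their inner product in $L^2(\Gamma\bk G)$ gives
\begin{equation}\label{eq:unfold}
 \langle F_u,F_w\rangle=\int_{B(u)}F_w(\Gamma g)\,dg
 =\sum_{\gamma\in\Gamma}\vol\big(B(u)\cap\gamma B(w)\big).
\end{equation}
We estimate this sum once from above and once from below.

\begin{lemma}\label{la:upper}
For $u\in\fa_+$ we have $\gr\|F_{tu}\|^2\leq2\rho(u)+M(u+\iota u)$.
\end{lemma}

\begin{proof}
Let $P=P(u+\iota u)$. If $B(tu)$ meets $\gamma B(tu)$, then
$\gamma\in B(tu)B(tu)^{-1}$, so $\gamma\in\Gamma_{tP}$ by \eqref{eq:balls}. Hence
\eqref{eq:unfold} and Lemma~\ref{la:intersect} give
\[
 \|F_{tu}\|^2\leq\vol B(tu)\sum_{\gamma\in\Gamma_{tP}}\phi_0(\gamma).
\]
Let $s>M(u+\iota u)$. By \eqref{eq:HC} and Lemma~\ref{la:count}, each point of $P$
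has a bounded open neighborhood $U$ with
\[
 \gr\sum_{\gamma\in\Gamma_{tU}}\phi_0(\gamma)\leq\gr|\Gamma_{tU}|-\inf_U\rho<s.
\]
Finitely many of these cover $P$, so the sum over $\Gamma_{tP}$ has growth rate
less than $s$. Now use \eqref{eq:vol}.
\end{proof}

\begin{lemma}\label{la:lower}
Let $u,w\in\fa_+$ and let $z\in\fa_+$ be a positive multiple of the vector $\rho$.
Then
\[
 \gr\,\langle F_{t(u+z)},F_{t(\iota w+z)}\rangle\geq\psi_\Gamma(u+w).
\]
\end{lemma}

\begin{proof}
Since $\langle v_\alpha,z\rangle>0$ for all $\alpha$, the sets $B(z)$ and $B(z/2)$
are neighborhoods of the identity. Choose an open ball $U$ about $u+w$ so small
that $e^{-y}\in B(z/2)$ whenever $u+w+y\in U$. For such $y$ we then have
$e^{-ty}\in B(tz/2)$ for all $t>0$.

Let $t\geq2$ and $\gamma\in\Gamma_{tU}$. Write $\gamma=ke^{t(u+w+y)}k'$ with
$k,k'\in K$ and $u+w+y\in U$, and consider the break point $g=ke^{tu}$. By
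\eqref{eq:balls},
\[
 g\in B(tu)\qquad\text{and}\qquad
 \gamma^{-1}g=(k')^{-1}e^{-tw}e^{-ty}\in B(t\iota w+tz/2).
\]
Multiplying on the right by $B(z)\subseteq B(tz/2)$, we obtain
\[
 gB(z)\subseteq B(t(u+z))\cap\gamma B(t(\iota w+z)).
\]
By \eqref{eq:unfold}, the inner product is therefore at least
$|\Gamma_{tU}|\vol B(z)$, and Lemma~\ref{la:count} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $z=\varepsilon\rho$ with $\varepsilon>0$. The two lemmas and the
Cauchy--Schwarz inequality yield
\begin{align*}
 2\psi_\Gamma(u+w)
 &\leq\gr\|F_{t(u+z)}\|^2+\gr\|F_{t(\iota w+z)}\|^2\\
 &\leq2\rho(u+w+2z)+M(u+\iota u+2z)+M(w+\iota w+2z).
\end{align*}
Let $\varepsilon\to0$. For each $v\in\fa_+$ the compact sets $P(v+2z)$ decrease to
$P(v)$, so $M(v+2z)\to M(v)$ by the upper semicontinuity of $\psi'_\Gamma$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

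\begin{proof}[Proof of Theorems~\ref{thm:wolf} and~\ref{thm:main}]
Assume $\psi_\Gamma\not\leq\rho$. On the simplex $\fa_+\cap\{\rho=1\}$ the upper
semicontinuous function $\psi'_\Gamma$ attains a maximum $c>0$, say at $v$. Thus
$\psi'_\Gamma\leq c\rho$ on $\fa_+$, with equality on the ray through $v$. Choose
$\alpha\in\Pi$ with $\alpha(v)>0$, and rescale $v$ so that
$w\coloneqq v-v_\alpha$ lies in $\fa_+$.

Since $c>0$, \eqref{eq:strict} gives
$M(w+\iota w)\leq c\rho(w+\iota w)=2c\rho(w)$. Proposition~\ref{prop:key} with
$u=v_\alpha$ now shows that
\[
 M(u_\alpha)\geq2c\rho(v)-2c\rho(w)=c\rho(u_\alpha).
\]
So there is $x\in P(u_\alpha)$ with
\[
 c\rho(u_\alpha)\leq\psi'_\Gamma(x)\leq c\rho(x).
\]
By \eqref{eq:strict} this is possible only for $x=u_\alpha$. Hence
$\psi'_\Gamma(u_\alpha)=c\rho(u_\alpha)$, which proves Theorem~\ref{thm:main}. In
particular $\psi_\Gamma(u_\alpha)>-\infty$, so $u_\alpha$ is a non-zero vector of
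$C_\alpha\cap\mathcal L_\Gamma$. This proves Theorem~\ref{thm:wolf}.
\end{proof}

A general $\mu\in\fa_+^\ast$ is monotone for $\preceq$, but need not be strictly
so. This costs one more step.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Let $I=\{\alpha\in\Pi\colon\alpha(v)>0,\ \langle\mu,\alpha\rangle>0\}$. Each
vector of the cone in question has the form $u+\iota u$, where $u$ is a
non-negative combination of the $v_\alpha$, $\alpha\in I$. Rescale $v$ so that
$w\coloneqq v-u\in\fa_+$. Then $M(w+\iota w)\leq2\mu(w)$, and
Proposition~\ref{prop:key} provides $x\in P(u+\iota u)$ with
\[
 \mu(u+\iota u)\leq\psi'_\Gamma(x)\leq\mu(x)\leq\mu(u+\iota u).
\]
Write $y\coloneqq u+\iota u-x=\sum_{\beta\in\Pi}b_\beta\beta$ with $b_\beta\geq0$.
From $\mu(y)=0$ we get $b_\beta=0$ for $\beta\in I\cup\iota I$. The other simple
roots vanish on $u+\iota u$. Therefore
$\|y\|^2=\sum_\beta b_\beta\beta(y)=-\sum_\beta b_\beta\beta(x)\leq0$, and
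$x=u+\iota u$.
\end{proof}

Inversion in $\Gamma$ shows that $\psi'_\Gamma$ is $\iota$-invariant. Hence the
linear forms that majorize $\psi'_\Gamma$ on $\fa_+$ make up a non-empty, closed,
convex, $\iota$-invariant set. Its unique element of least norm, $\mu_\Gamma$, is
fixed by $\iota$. It is also dominant: if $\langle\mu_\Gamma,\beta\rangle<0$ for
some $\beta\in\Pi$, then $\mu_\Gamma+s\beta$ would be a shorter majorant for small
$s>0$. This is the critical functional of \cite[Section~3]{Wol25}. The main result
of \cite[Section~4]{Wol25} is the following corollary with an unspecified non-zero
vector of $C_\alpha$ in place of $u_\alpha$.

\begin{corollary}\label{cor:mugamma}
If $\alpha\in\Pi$ and $\langle\mu_\Gamma,\alpha\rangle>0$, then
$\psi'_\Gamma(u_\alpha)=\mu_\Gamma(u_\alpha)>0$.
\end{corollary}

\begin{proof}
Choose $\varepsilon>0$ such that $\lambda=\alpha-\varepsilon\rho$ satisfies
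$\langle\mu_\Gamma,\lambda\rangle>0$. Let $Q$ be the compact set of unit vectors
of $\fa_+$ on which $\lambda\geq0$. If $\psi'_\Gamma<\mu_\Gamma$ on $Q$, then by
upper semicontinuity $\mu_\Gamma-s\lambda$ is a majorant for small $s>0$. This is
impossible, since it is shorter than $\mu_\Gamma$. So
$\psi'_\Gamma(v)=\mu_\Gamma(v)$ for some $v\in Q$. As
$\alpha(v)\geq\varepsilon\rho(v)>0$, Theorem~\ref{thm:contact} gives the equality.
Finally, $\mu_\Gamma$ is a non-negative combination of the $v_\beta$ in which
$v_\alpha$ occurs, so $\mu_\Gamma(u_\alpha)>0$.
\end{proof}

\section{The case of Zariski dense subgroups}

For a Zariski dense discrete subgroup of a semisimple real algebraic group, Quint
\cite{Qui02} showed that $\psi_\Gamma$ is concave. The next corollary therefore
recovers \cite[Theorems~1.3 and~1.5]{Wol25}.

\begin{corollary}\label{cor:zariski}
Suppose that $\psi_\Gamma$ is concave and that
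$\delta'\coloneqq\max_{\|v\|=1}\psi'_\Gamma(v)$ is positive. Then this maximum is
attained at a unique unit vector $v'_\Gamma$, and
\[
 \psi_\Gamma=\rho+\delta'\langle v'_\Gamma,\cdot\,\rangle
\]
on the convex cone generated by the $u_\alpha$ with $\alpha(v'_\Gamma)>0$. In
particular, $\psi_\Gamma(u_\alpha)\leq\rho(u_\alpha)$ implies
$v'_\Gamma\in\ker\alpha\cap\ker\iota\alpha$.
\end{corollary}

\begin{proof}
Let $v$ be a maximizing unit vector. For $x\in\fa_+$ and $s>0$, concavity and
homogeneity give
\[
 \delta'+s\psi'_\Gamma(x)\leq\psi'_\Gamma(v+sx)\leq\delta'\|v+sx\|.
\]
Subtracting $\delta'$, dividing by $s$, and letting $s\to0$, we find
$\psi'_\Gamma(x)\leq\delta'\langle v,x\rangle$. So $v$ is the only maximizing unit
vector, and hence $\iota v=v$. The formula is now Theorem~\ref{thm:contact} for
$\mu=\delta'\langle v,\cdot\,\rangle$. The last assertion follows because
$\alpha(v)=(\iota\alpha)(v)$, and $\alpha(v)>0$ implies
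$\langle v,u_\alpha\rangle>0$.
\end{proof}

\begin{thebibliography}{BMMP26}

\bibitem[Ben97]{Ben97}
Y.~Benoist.
\newblock Propri\'et\'es asymptotiques des groupes lin\'eaires.
\newblock {\em Geom. Funct. Anal.}, 7(1):1--47, 1997.

\bibitem[BL25]{BL25}
Y.~Benoist and S.~Liang.
\newblock On the rate of exponential decay of coefficients on homogeneous spaces.
\newblock Preprint, arXiv:2507.02469, 2025.

\bibitem[BMMP26]{BMMP}
F.~Brumley, S.~Marshall, J.~Matz, and C.~Peterson.
\newblock Quantum ergodicity in the Benjamini--Schramm limit for locally symmetric
spaces.
\newblock Preprint, arXiv:2604.01075, 2026.

\bibitem[CHH88]{CHH88}
M.~Cowling, U.~Haagerup, and R.~Howe.
\newblock Almost $L^2$ matrix coefficients.
\newblock {\em J. Reine Angew. Math.}, 387:97--110, 1988.

\bibitem[Cow23]{Cow23}
M.~Cowling.
\newblock Decay estimates for matrix coefficients of unitary representations of
semisimple Lie groups.
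\newblock {\em J. Funct. Anal.}, 285, 2023.

\bibitem[EO23]{EO23}
S.~Edwards and H.~Oh.
\newblock Temperedness of $L^2(\Gamma\bk G)$ and positive eigenfunctions in higher
rank.
\newblock {\em Comm. Amer. Math. Soc.}, 3:744--778, 2023.

\bibitem[GK20]{GK}
K.~Golubev and A.~Kamber.
\newblock On Sarnak's density conjecture and its applications.
\newblock arXiv:2004.00373, 2020.

\bibitem[HC58]{HC58}
Harish-Chandra.
\newblock Spherical functions on a semisimple Lie group. I.
\newblock {\em Amer. J. Math.}, 80:241--310, 1958.

\bibitem[Hel84]{Hel84}
S.~Helgason.
\newblock {\em Groups and geometric analysis}.
\newblock Academic Press, 1984.

\bibitem[Her70]{Her70}
C.~Herz.
\newblock Sur le ph\'enom\`ene de Kunze--Stein.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 271:491--493, 1970.

\bibitem[KLM09]{KLM09}
M.~Kapovich, B.~Leeb, and J.~Millson.
\newblock Convex functions on symmetric spaces, side lengths of polygons and the
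stability inequalities for weighted configurations at infinity.
\newblock {\em J. Differential Geom.}, 81(2):297--354, 2009.

\bibitem[KMO24]{KMO24}
D.~M. Kim, Y.~N. Minsky, and H.~Oh.
\newblock Tent property of the growth indicator functions and applications.
\newblock {\em Geom. Dedicata}, 218(1):Paper No.~14, 2024.

\bibitem[Kna86]{Kna86}
A.~W. Knapp.
\newblock {\em Representation theory of semisimple groups}.
\newblock Princeton University Press, 1986.

\bibitem[LWW25]{LWW}
C.~Lutsko, T.~Weich, and L.~L. Wolf.
\newblock Polyhedral bounds on the joint spectrum and temperedness of locally
symmetric spaces.
\newblock arXiv:2402.02530, to appear in Duke Math. J.

\bibitem[Qui02]{Qui02}
J.-F. Quint.
\newblock Divergence exponentielle des sous-groupes discrets en rang sup\'erieur.
\newblock {\em Comment. Math. Helv.}, 77:563--608, 2002.

\bibitem[SX91]{SX91}
P.~Sarnak and X.~Xue.
\newblock Bounds for multiplicities of automorphic representations.
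\newblock {\em Duke Math. J.}, 64(1):207--227, 1991.

\bibitem[Wol25]{Wol25}
L.~L. Wolf.
\newblock The limit cone and bounds on the growth indicator function.
\newblock Preprint, arXiv:2511.06996, 2025.

\end{thebibliography}

\end{document}
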